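\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\z}{\zeta}
\newcommand{\vf}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\del}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Resummation of Infrared Logarithms in Minisuperspace Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the late time distribution of the curvature perturbation $\z$ in minisuperspace inflation from the Wheeler-DeWitt equation, keeping all interactions. For any number of slowly rolling scalars we prove that it is obtained by carrying one time independent density along the classical attractor, with an error that is exponentially small in the number of e-folds. For a self-interacting spectator on an asymptotically de Sitter background with scale factor $a_B$, this sums the leading logarithms $(\lambda\ln a_B)^n$ in closed form. Contrary to an earlier nonperturbative estimate, the higher powers do not reduce to a single $\ln a_B$. Their sum is bounded, and for a quartic spectator the distribution of $\z$ converges at every value of the coupling $\lambda$.
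\end{abstract}

\maketitle

\section{Introduction}

Perturbation theory in an inflating universe produces terms that grow like powers of $\ln a_B$, where $a_B(t)$ is the background scale factor \cite{wein,kow} (see \cite{rev1,rev2} for reviews). After enough e-folds these infrared logarithms overcome any small coupling and have to be summed. For a test scalar in de Sitter space the leading ones are summed by the stochastic formalism \cite{sy,tw,bs,cdw}. The classical superhorizon evolution of the curvature perturbation $\z$ is summed by the $\delta N$ formula \cite{star,sb,ss,seery}. It is harder to control the error of such descriptions when gravity is also quantized.

Kaya \cite{kaya} showed that the logarithms already occur in minisuperspace. With a self-interacting spectator he found $(\ln a_B)^n$ at order $n$. He then gave a nonperturbative estimate according to which $\z$ is a constant plus a single $\ln a_B$, the higher powers being possible artifacts of the expansion. A sequel \cite{kaya2} treats the single field dynamics classically. In quantum cosmology, formal large volume expansions show that solutions of the Wheeler-DeWitt equation can take a WKB form \cite{hhh,pim,raju}. The closest to our work is \cite{hhh}, which connects this form with slow roll by assuming semiclassicality and checking its consistency. We know of no earlier proof, for general initial data, that bounds the resulting error in the distribution of $\z$.

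In this paper we give such a proof and use it to sum the logarithms. We first construct the exact classical attractor under explicit slow-roll bounds. We then show that the quantum distribution of $\z$ obeys the $\delta N$ formula on this attractor, with an error $O((a^3H)^{-13/15})$ or smaller that does not accumulate in time, see \eqref{main}. Next we add a spectator with coupling $\lambda$ and obtain all the leading logarithms and their sum, see \eqref{LL}. At fixed coupling $\z$ approaches a constant like $1/\ln a_B$, see \eqref{tail}. Finally we prove that the distribution of $\z$ converges for arbitrarily large $\lambda$. The single logarithm of \cite{kaya} is therefore only the first term of a bounded function.

\section{The Model and Its Attractor}

Consider $d$ homogeneous scalars $\Phi_i$ with potential $\cV>0$, where $\Phi_1=\Phi$ is the inflaton. In the normalization of \cite{kaya} ($16\pi G=1$ and unit comoving volume) the action is
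\be
S=\int dt\,a^3\left\{\frac1{\mathcal N}\left[-6\frac{\dot a^2}{a^2}+\frac12\dot\Phi_i\dot\Phi_i\right]-\mathcal N\cV\right\}.
\ee
In the gauge $\Phi=\Phi_B(t)$ one defines $\z$ by $a=a_Be^\z$. The reduced Hamiltonian in this gauge is the square root of an indefinite expression, so by itself it defines the quantum theory only as a formal series. We quantize the constraint instead. With $s=3\ln a$, $x_i=\sqrt3\,\Phi_i/2$ and $M^2=8\cV/3$, it reads
\be\label{wdw}
\left[\del_s^2-\nabla^2+e^{2s}M(x)^2\right]\Psi=0 .
\ee
We allow arbitrary smooth, compactly supported Cauchy data. The solution is then smooth and global, and its support spreads at most at unit speed.

The conserved current is $j^s=-\im\bar\Psi\del_s\Psi$, $j^i=\im\bar\Psi\del_i\Psi$, with charge $Q=\int j^sdx$. As usual \cite{dw,vil}, the distribution of the variables on a gauge fixing surface is the flux through it. Let $x_B(t)=\sqrt3\,\Phi_B(t)/2$ with $\dot\Phi_B<0$, and let $x_\perp$ denote the other fields. Then
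\be\label{flux}
\langle F\rangle_t=-\int ds\,dx_\perp\,F(\z,x_\perp)\,j^1\big|_{x_1=x_B(t)},\qquad \z=\frac s3-\ln a_B(t).
\ee
This is a signed distribution, in which contracting universes count negatively.

We assume that $u=\ln M$ is smooth, that its derivatives of each positive order are bounded, and that
\be\label{sr}
|\nabla u|\le\frac15,\qquad \|\nabla\nabla u\|\le\frac1{20}.
\ee
For one field this means $\epsilon_V\le0.12$ and $|\eta_V-2\epsilon_V|\le0.15$. Throughout, $\|\cdot\|$ is the operator norm for matrices and the $L^2(\mathbb R^d)$ norm for functions. The letter $C$ denotes time independent constants.

The phase $\theta=e^{s+w(x)}$ solves the Hamilton-Jacobi equation of \eqref{wdw} if
\be\label{hj}
w-\ln\gamma=u,\qquad \gamma=(1-|p|^2)^{-1/2},\qquad p=\nabla w .
\ee
This is the Salopek-Bond equation \cite{sb} for the Hubble rate $H=e^w/4$, so that $\theta=4a^3H$. We need a global solution with enough derivatives. Define
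\be
\beta=-\gamma^2p,\qquad W=\nabla\nabla w,\qquad J=-\frac{\del\beta}{\del p}=\gamma^2(1+2\gamma^2pp^T),
\ee
and solve the relaxation equation $\del_rw+w-\ln\gamma=u$ with $w=u$ at $r=0$. Along its characteristics $dx/dr=\beta$ one has
\be\label{ric}
\frac{dp}{dr}=-p+\nabla u,\qquad \frac{dW}{dr}=-W+WJW+\nabla\nabla u .
\ee
The first equation preserves $|p|\le1/5$, whence $\|J\|=\gamma^4(1+|p|^2)<1.13$. The second preserves $\|W\|\le1/18$, because $1/20+1.13/18^2<1/18$. The characteristics therefore never cross, and the solution is smooth for all $r$.

For $k\ge3$, the tensor $\nabla^kw$ obeys a linear equation along the characteristics. It contains the damping term $-\nabla^kw$, one contraction of $\nabla^kw$ with $WJ$ for each of the $k$ indices, and a source built from $\nabla^ku$ and lower derivatives of $w$. Since $\|WJ\|<0.063<1/15$, induction bounds these tensors uniformly in $r$ for $k\le15$. Moreover $\del_rw$ is initially bounded and decays like $e^{-r}$ along the characteristics. Hence $w$ converges uniformly, and by interpolation so do its first fourteen derivatives. The limit solves \eqref{hj}, has bounded derivatives of orders $1$ to $14$, and satisfies
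\be\label{k0}
\kappa_0\equiv\sup_x\gamma^4(1+|p|^2)\|W\|<0.063 .
\ee
This is an explicit instance of a slow invariant manifold \cite{fen}.

We use $\s=\ln\theta=s+w(x)$ as time. The classical solutions on the attractor obey $dx/ds=-p$, or equivalently $dx/d\s=\beta$. We write them as $x=X_\s y$, where $y$ is the position at $\s=0$, and we take the background to be one of them. Differentiating \eqref{hj} gives $p+\beta\cdot\nabla p=\nabla u$, so
\be\label{pint}
p(x)=\int_0^\infty dr\,e^{-r}\,\nabla u(X_{-r}x).
\ee

\section{Late Time Quantum Evolution}\label{sec:q}

The surfaces of constant $\s$ are uniformly spacelike, and $\Psi$ has compact support on each of them. The change from $(s,x)$ to $(\s,x)$ has unit Jacobian and replaces $\nabla$ by $\nabla+p\,\del_\s$. After completing a square, the Lagrangian of \eqref{wdw} becomes
\be\label{lag}
\gamma^{-2}\left[|(\del_\s+\beta\cdot\nabla)\Psi|^2-G^{ij}\del_i\bar\Psi\del_j\Psi-\theta^2|\Psi|^2\right],\qquad G=\gamma^2(1+\gamma^2pp^T).
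\ee
Introduce
\be
\cB=\beta\cdot\nabla+\tfrac12\nabla\cdot\beta,\qquad \cD=\del_\s+\cB,\qquad \Lambda=1-\del_iG^{ij}\del_j .
\ee
The operator $\cB$ is antisymmetric and generates the unitary transport
\be
(e^{\s\cB}f)(y)=|\det(\del X_\s/\del y)|^{1/2}f(X_\s y).
\ee
If we put $\Psi=\gamma\,\theta^{-1/2}\psi$, the equation following from \eqref{lag} is exactly
\be\label{sys}
\cD\psi=\theta\pi,\qquad \cD\pi=-\theta\psi-\theta^{-1}(\Lambda+q)\psi .
\ee
Here the first equation defines $\pi$, and
\[
q=\ell\cdot G\ell-\nabla\cdot(G\ell)-c^2+\beta\cdot\nabla c-\tfrac34,\qquad
\ell=\nabla\ln\gamma,\qquad c=\beta\cdot\ell-\tfrac12\nabla\cdot\beta .
\]
We only need that $q(x)$ is real and bounded together with two derivatives. The current becomes
\be\label{cur}
j^\s=j^s+p_ij^i=-\im\bar\psi\pi,\qquad j^i=\beta^ij^\s+\theta^{-1}G^{ij}\im\bar\psi\del_j\psi .
\ee

The last term of \eqref{sys} carries a factor $1/\theta$, but it cannot simply be dropped. The flow squeezes the wave function, so $\Lambda\psi$ grows. To bound this growth, note that the principal symbol of $[\cB,\Lambda]$ is
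\be
(\beta\cdot\nabla G^{ij}-2G^{ik}\del_k\beta^j)\xi_i\xi_j
=2\,G\xi\cdot WG\xi-2\gamma^4(p\cdot Wp)\,\xi\cdot G\xi\le2\kappa_0\,\xi\cdot G\xi .
\ee
We used $\del_k\beta^j=-(WJ)_{kj}$, $\beta\cdot\nabla p=-\gamma^2Wp$ and $\|G\|=\gamma^4$. Fix $\kappa$ with $\kappa_0<\kappa<1/2$. By \eqref{k0} one may always choose $\kappa=1/15$. Then $2k\kappa\Lambda^k-[\cB,\Lambda^k]$ is symmetric and uniformly elliptic, with positive principal symbol. Such an operator, with bounded and sufficiently differentiable coefficients, is bounded below on $L^2$ (G\aa rding's inequality \cite{gar}). Thus
\be\label{gar}
[\cB,\Lambda^k]\le2k\kappa\,\Lambda^k+C,\qquad k=1,2,3 .
\ee
Likewise, $\ip f{\Lambda^kf}$ is equivalent to the squared Sobolev norm of order $k$.

For $k=0,2$ consider the energies
\be
E_k=\ip\pi{\Lambda^k\pi}+\ip\psi{\Lambda^k\psi}+\theta^{-2}\ip\psi{\Lambda^{k+1}\psi}.
\ee
We differentiate using $\del_\s\ip f{\Lambda^kf}=2\re\ip{\cD f}{\Lambda^kf}+\ip f{[\cB,\Lambda^k]f}$. The terms proportional to $\theta$ cancel, as do those containing $\ip\pi{\Lambda^{k+1}\psi}$, and we are left with
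\begin{align}
\frac{dE_k}{d\s}={}&\ip\pi{[\cB,\Lambda^k]\pi}+\ip\psi{[\cB,\Lambda^k]\psi}\nonumber\\
&+\theta^{-2}\ip\psi{([\cB,\Lambda^{k+1}]-2\Lambda^{k+1})\psi}-2\theta^{-1}\re\ip{q\psi}{\Lambda^k\pi}.
\end{align}
For $\s\ge0$, \eqref{gar} now gives
\be\label{diff}
\frac{dE_0}{d\s}\le\frac C\theta E_0,\qquad \frac{dE_2}{d\s}\le\left(4\kappa+\frac C\theta\right)E_2+CE_0 .
\ee
Since $1/\theta=e^{-\s}$ is integrable, $E_0\le CE_*$ and $E_2\le CE_*\theta^{4\kappa}$, where $E_*=E_2(0)$. Interpolating between these,
\be\label{sob}
\|\nabla^k\psi\|\le CE_*^{1/2}\,\theta^{k\kappa},\qquad k=0,1,2 .
\ee

Define the amplitudes of the expanding and contracting branches by
\be\label{amp}
A_\pm(\s)=\tfrac12e^{\pm i\theta}e^{\s\cB}(\psi\pm i\pi).
\ee
Eq.~\eqref{sys} gives $\del_\s A_\pm=\mp\frac i2e^{\pm i\theta}\theta^{-1}e^{\s\cB}(\Lambda+q)\psi$. For $\theta_1=e^{\s_1}\ge1$, Minkowski's inequality and \eqref{sob} imply
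\be\label{max}
\|\Delta_\pm\|\le CE_*^{1/2}\theta_1^{-1+2\kappa},\qquad \Delta_\pm(y)\equiv\int_{\s_1}^\infty d\s\,|\del_\s A_\pm(\s,y)| .
\ee
Consequently $A_\pm(\s)$ has a limit $A^\infty_\pm$ in $L^2$. For almost every $y$ one has $|A_\pm(\s,y)-A_\pm^\infty(y)|\le\Delta_\pm(y)$ at all $\s\ge\s_1$. Every solution therefore has the form
\be\label{wkb}
\psi=e^{-\s\cB}\left(e^{-i\theta}A_+^\infty+e^{i\theta}A_-^\infty\right)+O_{L^2}(\theta^{-1+2\kappa}).
\ee
It determines a time independent density
\be
\rho=|A_+^\infty|^2-|A_-^\infty|^2,\qquad \int\rho\,dy=Q .
\ee

The pairs $A_\pm^\infty$ that occur are dense in $L^2\oplus L^2$. Indeed, prescribe fixed smooth, compactly supported values of $A_\pm$ at a late time $\s_1$, and smooth the corresponding Cauchy data slightly. By \eqref{gar} these data have $E_0\le C$ and $E_2\le C\theta_1^{4\kappa}$, with $C$ independent of $\s_1$. By \eqref{diff} the amplitudes then change by only $O(\theta_1^{-1+2\kappa})$. In particular, $\rho$ can be arbitrarily close in $L^1$ to any probability density.

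We can now evaluate \eqref{flux}. Suppose that $\del_1w>0$ on the plane $x_1=x_B(t)$. By \eqref{pint} this holds, for example, if $\del_\Phi\cV>0$ everywhere. A trajectory $y$ then crosses the plane at most once, say at time $\s_t(y)$. Let $\z(t,y)$ and $x_\perp(t,y)$ be the values of the variables at the crossing. On the plane $ds\,dx_\perp=d\s\,dx_\perp$, and
\[
|\beta^1|\,d\s\,dx_\perp=|\det(\del X_\s/\del y)|\,dy .
\]
The first term of $j^1$ in \eqref{cur} thus contributes the measure $(|A_+|^2-|A_-|^2)(\s_t(y),y)\,dy$. On the set $\s_t(y)\ge\s_1$, this differs from $\rho\,dy$ in total variation by at most
\[
\sum_\pm\|\Delta_\pm\|\left(2\|A^\infty_\pm\|+\|\Delta_\pm\|\right)\le CE_*\theta_1^{-1+2\kappa}.
\]
For the second term we apply the trace inequality $\int|f|^2dx_\perp\le2\|f\|\|\del_1f\|$ to $\psi$ and to $\nabla\psi$. Its total variation for $\s\ge\s_1$ is then at most
\[
C\int_{\s_1}^\infty\frac{d\s}\theta\,\|\psi\|^{1/2}\|\nabla\psi\|\,\|\nabla\nabla\psi\|^{1/2}\le CE_*\theta_1^{-1+2\kappa}.
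\]

This proves our first result. {\it Under the assumptions above, for every $\theta_1\ge1$ and every bounded measurable $F$ that vanishes where $4a^3H<\theta_1$,}
\be\label{main}
\left|\langle F\rangle_t-\int dy\,\rho(y)\,F\big(\z(t,y),x_\perp(t,y)\big)\right|\le C\,E_*\,\sup|F|\;\theta_1^{-1+2\kappa}.
\ee
The integral runs over the trajectories that reach the plane. The constant depends only on $d$, $\kappa$, $\kappa-\kappa_0$ and the bounds on the derivatives of $u$. It does not depend on $t$ or on the state.

All infrared logarithms, leading and subleading, are therefore contained in the classical function $\z(t,y)$. The state and the quantum effects that survive at late times enter only through $\rho$. For a single field, $d\ln a/dx=-1/(3w')$ on every trajectory, including the background. Hence $\z(t,y)$ does not depend on $t$, and the conservation of $\z$ found in \cite{kaya} holds nonperturbatively.

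\section{Summing the Spectator Logarithms}\label{sec:s}

Now let $\cV=U(\Phi)+\lambda V(\vf)$ with $\lambda>0$. To have arbitrarily many e-folds at nearly constant Hubble rate, we let the inflaton roll toward a positive minimum. We take $U$ smooth, even and unbounded, with $\Phi U'>0$ for $\Phi\ne0$ and with each $U^{(k)}/U$ bounded. We also require
\be\label{U}
U(0)=U_0=6H_0^2>0,\qquad U''(0)=m^2>0,\qquad |U'|\le \frac U6,\qquad |U''|\le \frac U{24}.
\ee
An example is $U=U_0+m^2\Phi^2/2$ with $m\le H_0/2$. The spectator potential is an even polynomial with $\vf V'>0$ for $\vf\ne0$ and $V=\vf^4/4+O(\vf^6)$.

These conditions give $|\del_1u|<1/10$ and $|\del_1^2u|\le5/108<1/20$. For each $k\ge1$, the ratio $\lambda V^{(k)}/\cV$ tends to zero uniformly as $\lambda\to0$. So \eqref{sr} holds for small $\lambda$, with derivative bounds independent of $\lambda$. We assume this range in the present section.

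By construction $w$ is even in $x_1$ and in $x_2$, so both axes are invariant under the flow. By \eqref{pint}, $\del_iw$ has the sign of $x_i$. Thus $|x|$ decreases and every trajectory tends to the origin. On $x_2=0$ the function $w$ equals the $\lambda=0$ solution $w_0(x_1)$, and we place the background on this axis with $x_B>0$. At the origin the stationary form of \eqref{ric} is $W-W^2=\nabla\nabla u$. Hence $W={\rm diag}(\mu,0)$ there, where
\be
\mu(1-\mu)=\frac{m^2}{9H_0^2},\qquad 0<\mu\le\frac1{18}.
\ee
We abbreviate $K=(1-\mu)/(1-2\mu)$.

The function $\nu=\del_1w/x_1$ is regular, even and positive. With $N=\ln a_B$ one has $d\ln x_B/dN=-3\nu(x_B,0)$, so $x_B$ decays exponentially. Comparing this with $d\ln x_1/ds=-\nu$ on a general trajectory gives the exact equations
\be\label{ode}
\frac{d\z}{dN}=\frac{\nu(x_B,0)}{\nu(x_B,x_2)}-1,\qquad
\frac{dx_2}{dN}=-3\,\frac{\nu(x_B,0)}{\nu(x_B,x_2)}\,\del_2w(x_B,x_2).
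\ee
They apply to each trajectory with $y_1>0$ once $N$ is large enough. The trajectories with $y_1<0$ describe universes in which the inflaton rolls from the other side.

From now on $F=F(\z)$ is continuously differentiable with compact support. Since $w\ge u$ implies $H\ge H_0$, \eqref{main} becomes
\be\label{main2}
\langle F\rangle_t=\int_{y_1>0}dy\,\rho(y)F(\z(t,y))+O\big(a_B^{-13/5}\big),
\ee
where trajectories that do not reach the plane are omitted. For fixed Cauchy data the error is uniform in $\lambda$.

The leading logarithms are isolated by the limit $\lambda\to0$ at fixed $\tau=\lambda\ln a_B>0$ and fixed Cauchy data. At any fixed $\s$ the amplitudes \eqref{amp} are continuous at $\lambda=0$, by the continuity of $w$ shown next and the continuous dependence of solutions of \eqref{wdw} on $M$. Since \eqref{max} is uniform in $\lambda$, it follows that $\rho$ tends in $L^1$ to the density $\rho_0$ of the theory with a free spectator.

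To expand $w$, subtract the two versions of \eqref{hj}. The difference $\delta w=w-w_0$ obeys
\be
\delta w+\bar\beta\cdot\nabla\delta w=\delta u\equiv\tfrac12\ln(1+\lambda V/U),
\ee
where $\bar\beta$ is the average of $\beta(p)$ over the segment from $\nabla w_0$ to $\nabla w$. If $\bar X$ is the flow of $\bar\beta$, then $\delta w(x)=\int_0^\infty dr\,e^{-r}\delta u(\bar X_{-r}x)$. This flow has bounded speed, and its first two derivatives grow at most like $e^{2r/15}$. The function $\delta u/\lambda$ and its derivatives are polynomially bounded, uniformly in $\lambda$. Thus $\delta w=O(\lambda)$ on compact sets. By interpolation, $\bar\beta$ converges there with two derivatives to its $\lambda=0$ value $\beta_0$, which does not move $x_2$. Dominated convergence now gives
\be
w=w_0(x_1)+\lambda\,b(x_1)V(\vf)+o(\lambda),\qquad b+\beta_0^1\,b'=\frac1{2U},
\ee
in $C^2$ on compact sets. Expanding the equation for the even function $b$ at the origin, where $\beta_0^1\simeq-\mu x_1$, gives $b(0)=1/(2U_0)$ and $b''(0)=-\mu K/U_0$.

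Insert this in \eqref{ode} and use $\tau$ as the variable. Each trajectory stays in a compact set, the right hand sides are uniformly bounded, and $x_B\to0$ for each $\tau>0$. By Gronwall's inequality the solutions converge to those of
\be\label{llode}
\frac{d\z}{d\tau}=\frac{KV(\vf)}{6H_0^2},\qquad \frac{d\vf}{d\tau}=-\frac{V'(\vf)}{3H_0^2}.
\ee
The initial values $\z_c(y)$ and $\vf_c(y)$ are the conserved values in the $\lambda=0$ theory. Dominated convergence in \eqref{main2} yields our second result: {\it as $\lambda\to0$ at fixed $\lambda\ln a_B$, the exact expectation value $\langle F\rangle_t$ tends to $\int_{y_1>0}dy\,\rho_0F(\z_{LL})$, where}
\be\label{LL}
\z_{LL}=\z_c+\frac K2\int_{\vf(\tau)}^{\vf_c}\frac V{V'}\,d\vf
=\z_c+\frac K{6H_0^2}\sum_{n=1}^\infty\frac{(\lambda\ln a_B)^n}{n!}\left(-\frac{V'}{3H_0^2}\frac d{d\vf}\right)^{n-1}V\,\bigg|_{\vf_c}.
\ee
The series converges for small $\tau$, while the integral holds for all $\tau$. At $K=1$ the integral is the known classical slow-roll expression for a sum of potentials \cite{star,vw}. Here it is a limit of the quantum theory, and $K$ includes the inflaton mass to all orders. For $V=\vf^4/4$ one finds
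\be\label{quart}
\z_{LL}=\z_c+\frac{K\vf_c^2}{16}\,\frac z{1+z},\qquad z=\frac{2\lambda\vf_c^2}{3H_0^2}\ln a_B .
\ee
Every power of $\ln a_B$ is present. The series diverges for $z\ge1$, but the shift in $\z$ never exceeds $K\vf_c^2/16$.

Next we keep $\lambda$ fixed and let $t\to\infty$. On the axis $x_1=0$, evenness and $\del_2^2w(0)=0$ give $\del_2w=O(x_2^3)$. Hence $\gamma=1+O(x_2^6)$ and $\del_2w=\del_2u+O(x_2^5)$. On the same axis, the stationary $11$ component of \eqref{ric} reads
\be
\nu-\gamma^2\left(\nu^2+\del_2w\,\del_2\nu\right)=\frac{\mu(1-\mu)}{1+\lambda V/U_0}.
\ee
Since $\del_2w\,\del_2\nu=O(x_2^4)$, this first gives $\nu=\mu+O(x_2^4)$. That product is therefore $O(x_2^6)$, and $\nu=\mu(1-K\lambda V/U_0)+O(x_2^6)$. Using evenness in $x_1$, \eqref{ode} becomes
\be
\frac{d\z}{dN}=\frac{K\lambda\vf^4}{24H_0^2}+O(\vf^6+x_B^2),\qquad
\frac{d\vf}{dN}=-\frac{\lambda\vf^3}{3H_0^2}+O(|\vf|^5+x_B^2|\vf|).
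\ee
For $\vf\neq0$ the second equation says $d\vf^{-2}/dN=2\lambda/(3H_0^2)+O(\vf^2)+O(x_B^2)\vf^{-2}$. Gronwall's inequality gives $\vf^{-2}=O(N)$, so the last term is integrable. Since $\vf\to0$, it follows that $\vf^{-2}\sim2\lambda N/(3H_0^2)$. Substituting this back bounds the remainder by $O(\ln N)$. The first equation then integrates to
\be\label{tail}
\z(t,y)=\z_\infty(y)-\frac{3KH_0^2}{32\,\lambda\ln a_B}+O\left(\frac{\ln\ln a_B}{(\ln a_B)^2}\right).
\ee
The coefficient of $1/\ln a_B$ is the same on all trajectories with $y_2\ne0$, although the remainder is not uniform in $y$. Dominated convergence in \eqref{main2} gives
\be\label{lim}
\lim_{t\to\infty}\langle F\rangle_t=\int_{y_1>0}dy\,\rho(y)F(\z_\infty(y)).
\ee
Since $\z_\infty$ is finite on every trajectory, no part of the distribution drifts away like $\ln a_B$.

These results differ from \cite{kaya} in two ways. First, the single logarithm was obtained there by dropping time ordering, because the commutator of two interaction Hamiltonians is much smaller than their product. But the product grows like $a_B^6$ and the commutator like $a_B^3$, so the commutator is not itself small. Each further nested commutator with $\z$ supplies a factor $a_B^3a_B^{-3}$ and one more time integral. These terms cannot be neglected.

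Second, the $n=1$ term of \eqref{LL} is positive and has no inverse slow-roll parameter. The calculation in \cite{kaya} selects the vertex $a_B^3V(e^{3\z}-1)$, whereas the gauge fixed action given there also contains a $V\dot\z$ vertex of the same order. With $U_B=U(\Phi_B)$, the relevant terms of that action are
\be
L=a_B^3\left[\frac{3\dot\Phi_B^2}{U_B}\dot\z^2-\lambda V\left(3\z+\frac{6H_B}{U_B}\dot\z\right)\right].
\ee
At first order $V$ is constant at late times. Using $6H_B^2=U_B+\dot\Phi_B^2/2$ and $\dot H_B=-\dot\Phi_B^2/4$, the leading parts of the two vertices cancel, and
\be
\frac d{dt}\left(\frac{a_B^3\dot\Phi_B^2}{U_B}\dot\z\right)=-\lambda V\,\frac{a_B^3H_B\dot U_B}{U_B^2}.
\ee
With $\Phi_B\propto a_B^{-3\mu}$ this gives $\dot\z\to K\lambda V/(6H_0)$. It confirms the first term of \eqref{LL}, including the factor $K$, directly from the reduced action.

\section{Arbitrary Spectator Coupling}

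For larger $\lambda$ the spectator is heavy in part of field space, and \eqref{sr} fails. We now show that every state eventually leaves that region, so that \eqref{lim} survives.

Let $\omega$ be a positive, even Schwartz function equal to $1$ on $[-1,1]$. Define $\tilde V$ by $\tilde V(0)=0$ and $\tilde V'=\omega(\vf/\delta)V'$. Then $\tilde V'=O(\delta^3)$ and $\tilde V''=O(\delta^2)$ uniformly. For any $\lambda$ we can therefore fix $\delta$ so that $U+\lambda\tilde V$ satisfies \eqref{sr}. The corresponding $\tilde M$ equals $M$ near the origin, and the background is unchanged. Beyond \eqref{main}, the proofs of \eqref{tail} and \eqref{lim} used only evenness, the sign of $V'$ and the expansion at the origin. They therefore apply to $\tilde M$.

We compare the two theories by a virial estimate and a cutoff, following standard ideas of scattering theory \cite{mor,ds}. Put $h=e^{-s}$, $f=e^{s/2}\Psi$ and $T=h^2(\frac14-\nabla^2)$. Eq.~\eqref{wdw} is the case $g=0$ of
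\be\label{fv}
h\,\del_sf=v,\qquad h\,\del_sv=-\Omega f+hg,\qquad \Omega=M^2+T,
\ee
and $j^s=-\im\bar fv$. We allow a source $g$ supported in a fixed compact set that excludes the origin. With $Y=\nabla\ln M$, define
\be
\cE=\|v\|^2+\ip f{\Omega f},\qquad D=\ip f{Tf},\qquad R=\|Yv\|^2+\|MYf\|^2 .
\ee
Then $d\cE/ds=-2D+2\re\ip vg$. For both $M$ and $\tilde M$, the field $Y$ is bounded with all its derivatives and vanishes only at the origin.

Consider the virial $I=h\re\ip v{\mathcal Yf}$, where $\mathcal Y=2Y\cdot\nabla+\nabla\cdot Y+|Y|^2$. It obeys
\be
\frac{dI}{ds}=-I+\re\ip v{\mathcal Yv}-\re\ip{\Omega f}{\mathcal Yf}+h\re\ip g{\mathcal Yf}.
\ee
Integration by parts gives
\[
\re\ip v{\mathcal Yv}=\|Yv\|^2,\qquad -\re\ip{M^2f}{\mathcal Yf}=\|MYf\|^2,\qquad |\re\ip{Tf}{\mathcal Yf}|\le CD .
\]
Also $h\|\mathcal Yf\|\le CD^{1/2}$ and $|I|\le2(RD)^{1/2}+Ch\cE$. Hence
\be
\frac{dI}{ds}\ge\frac R2-C\left(D+h\cE+\|g\|^2\right).
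\ee
For small $\varepsilon>0$ the quantity $\cE-\varepsilon I$ is equivalent to $\cE$. Because $|Y|$ is bounded below on the support of $g$, we have $2|\ip vg|\le\varepsilon R/4+C\|g\|^2$. The derivative of $\cE-\varepsilon I$ is therefore at most $-D-\varepsilon R/4+Ch\cE+C\|g\|^2$. Integrating from any $s_1\ge0$,
\be\label{prop}
\sup_{s\ge s_1}\cE+\int_{s_1}^\infty(D+R)\,ds\le C\left[\cE(s_1)+\int_{s_1}^\infty\|g\|^2ds\right].
\ee
This holds for both $M$ and $\tilde M$, with $C$ independent of $s_1$.

Take a solution of the true equation with $g=0$. By \eqref{prop} there are times $s_k\to\infty$ at which $D+R\to0$. At these times the energy in any compact set excluding the origin tends to zero. To rule out escape to infinity, consider $\cE_1=\ip v{\Omega v}+\|\Omega f\|^2$, for which
\be
\frac{d\cE_1}{ds}=-2\ip v{Tv}-4\|Tf\|^2-4\re\ip{M^2f}{Tf}.
\ee
Since $|\nabla^2M^2|\le CM^2$, one has
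\[
\re\ip{M^2f}{Tf}\ge-\tfrac12h^2\int(\nabla^2M^2)|f|^2dx\ge-Ch^2\cE .
\]
So $\cE_1$ is bounded, and by the same inequality so is $\|Mv\|^2+\|M^2f\|^2$. As $M\to\infty$ at infinity, the integral of $|v|^2+M^2|f|^2$ outside a large ball is small uniformly in $s$.

Let $\chi$ be a smooth, compactly supported cutoff, equal to $1$ near the origin and supported where $M=\tilde M$. We have shown that the energy of $(1-\chi)(f,v)$ at $s_k$ tends to zero. The pair $\chi(f,v)$ solves \eqref{fv}, for either potential, with $g=-h[\nabla^2,\chi]f$. The pair $(1-\chi)(f,v)$ solves the true system with source $-g$. Here $\|g\|^2\le CD$, which is integrable.

Let $(f_k,v_k)$ be the source free solution for $\tilde M$ that equals $\chi(f,v)$ at $s_k$. Applying \eqref{prop} to $(1-\chi)f$ and to $\chi f-f_k$, we obtain
\be\label{close}
\sup_{s\ge s_k}\left(\|f-f_k\|+\|v-v_k\|\right)\to0\qquad(k\to\infty).
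\ee

Each $f_k$ has asymptotic amplitudes by Sec.~\ref{sec:q}. For any solution of the $\tilde M$ theory these satisfy
\be\label{ampb}
\|A_+^\infty\|^2+\|A_-^\infty\|^2=\lim_{\s_1\to\infty}\int_{\s_1}^{\s_1+1}d\s\int_{|x|\le1}|\psi|^2dx\le C\limsup_{s\to\infty}\|f\|^2 .
\ee
The equality follows from \eqref{wkb}, because every trajectory enters the unit ball and the cross term oscillates. The inequality holds because $|\psi|\le C|f|$ and $\s-s$ is bounded on that ball. Applying \eqref{ampb} to $f_k-f_l$ shows that the amplitudes converge in $L^2$. The densities $\rho_k$ thus converge in $L^1$ to a density $\rho$. By \eqref{close} the charges converge as well, so $\int\rho\,dy=Q$.

Finally, current conservation and an integration by parts turn \eqref{flux} into
\be
\langle F\rangle_t=\int d\z\,F'(\z)\int_{x_1>x_B(t)}dx\;j^s(3\ln a_B+3\z,x).
\ee
By \eqref{close}, replacing $f$ by $f_k$ changes this expression at all sufficiently late times by an amount that tends to zero with $k$. We apply \eqref{lim} to $f_k$ and then let $k\to\infty$. This gives our third result: {\it for every $\lambda>0$ and every solution with smooth, compactly supported data, there is an integrable density $\rho$ with $\int\rho\,dy=Q$ for which \eqref{lim} holds.} The label $y$ and the finite function $\z_\infty(y)$ now refer to the attractor of $\tilde M$.

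\section{Conclusions}

In slow-roll minisuperspace inflation the $\delta N$ formula holds in the quantum theory with the error bound \eqref{main}. The reason is that the attractor squeezes the wave function more slowly than the volume suppresses its spreading. The infrared logarithms are then the Taylor expansion of a classical motion. While the spectator is frozen, its potential energy changes the expansion rate and gives a single $\ln a_B$. The higher powers describe its rolling to the minimum, which switches that growth off. For a quartic spectator the leading logarithms sum to \eqref{quart}, and the distribution of $\z$ converges at any coupling.

The results have some limits. They concern bounded functions of $\z$ in the quantization \eqref{wdw} and \eqref{flux}, and moments would need further tail estimates. The exponential error bound requires \eqref{sr} throughout field space. At large coupling we proved convergence without a rate. We have not treated the end of inflation. Lastly, minisuperspace has no modes crossing the horizon. In field theory those modes keep exciting the spectator \cite{sy}, so the convergence of $\z$ need not carry over to that setting.

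\end{document}
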